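\documentclass[letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\C{\mathbb C}
\def\III{\mathbb I}
\def\OO{\mathcal O}
\def\II{\mathcal I}
\def\DD{\mathcal D}
\def\CC{\mathcal C}
\def\aaa{\mathfrak a}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\PP{\mathfrak P}
\def\HT{H_T^*}
\def\hHT{H^T_*}
\def\AB{\mathit{AB}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
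\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Syzygies and orbit structure over arbitrary rings]{Syzygies and orbit structure\\ over arbitrary coefficient rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a torus and $X$ a finite $T$-CW complex. We give a necessary and sufficient condition for an initial segment of the Atiyah--Bredon sequence of $X$ to be exact. The coefficients may be any Noetherian ring, and nothing is assumed about isotropy groups or torsion. Over a principal ideal domain we also determine exactly when the cohomology of the sequence is given by $\Ext$ modules of equivariant homology. For rational coefficients both results reduce to theorems of Allday, Franz and Puppe.

As an application we characterize the spaces to which the GKM description applies over the integers.
\end{abstract}

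\maketitle

\section{Introduction}

Let $T\cong(S^1)^r$ be a torus, $X$ a finite $T$-CW complex and $k$ a commutative Noetherian coefficient ring. We write $R=H^*(BT)$, and $X_i$ for the set of points whose orbit has dimension at most $i$. This filtration gives rise to the \emph{Atiyah--Bredon sequence}
\begin{equation}\label{eq:AB}
0\to\HT(X)\to\HT(X_0)\to H_T^{*+1}(X_1,X_0)\to\dots\to H_T^{*+r}(X_r,X_{r-1})\to0,
\end{equation}
whose terms are placed at the positions $-1,0,\dots,r$. Dropping $\HT(X)$ leaves a complex $\AB^*(X)$. Exactness at the positions $-1$ and $0$ is the conclusion of the Chang--Skjelbred lemma~\cite{CS} and the basis of the GKM method~\cite{GKM}.

Suppose first that $k=\Q$. By work of Atiyah~\cite{At} and Bredon~\cite{Br}, the sequence is exact when $\HT(X)$ is free over $R$. Allday--Franz--Puppe~\cite[Thms.~1.1 and~1.2]{AFP} proved that it is exact at all positions $\le j-2$ if and only if $\HT(X)$ is a $j$-th syzygy, and that $H^j(\AB^*(X))=\Ext^j_R(\hHT(X),R)$, where $\hHT(X)$ denotes equivariant homology. Their theory has been extended to connected Lie groups with real coefficients~\cite{Fr16}, and to fields of characteristic $p$, with $X$ filtered by the size of the orbits of a $p$-torus~\cite{AFP21}.

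Much less is known over the integers; see~\cite[Sec.~3]{Fr23} for a survey. If all isotropy groups are connected, then the whole sequence is exact if and only if $\HT(X)\to H^*(X)$ is onto (Franz--Puppe~\cite{FP07}). For free $\HT(X)$, the same authors found a condition on the isotropy groups that is sufficient for partial exactness~\cite[Thm.~2.1]{FP11}. Zoller~\cite{Zo} computes $\HT(X;\Z)$ from $X_1$ without that condition, assuming freeness and the absence of torsion in certain fixed point sets. This leaves two questions.
\begin{enumerate}
\item Exactly when is an initial segment of \eqref{eq:AB} exact over $\Z$, or over any ring?
\item Exactly when does the $\Ext$ formula survive, and in what form?
\end{enumerate}
The $R$-algebra $\HT(X)$ alone cannot decide either of them (Example~\ref{ex:spheres}). We answer both in terms of the fixed point sets $X^K$ of finite subgroups $K\subset T$ and their skeletons $X^K_i=X^K\cap X_i$.

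For a prime ideal $\p\subset R$, let $h(\p)$ be the height of $\p$ in its fibre over $\operatorname{Spec}k$. We call a finitely generated $R$-module $M$ a \emph{relative $j$-th syzygy} if
\[
\depth M_\p\ge\min(j,h(\p))\qquad\text{for all }\p.
\]
Over a field this is the usual notion. Since exactness can be checked after localizing $k$, there is no loss in taking $k$ to be local; integer coefficients amount to the rings $\Z_{(p)}$ for all primes $p$. The following is part of Theorem~\ref{thm:partial}.

\begin{theorem}\label{thm:intro-partial}
Let $k$ be a Noetherian local ring of residue characteristic $p\ge0$, and let $0\le j\le r$. The sequence \eqref{eq:AB} is exact at all positions $\le j-2$ if and only if the following hold for every finite $p$-subgroup $K\subset T$ (only $K=1$ if $p=0$).
\begin{enumerate}
\item[(S)] $H^*_{T/K}(X^K)$ is a relative $j$-th syzygy over $H^*(B(T/K))$.
\item[(G)] For $0\le i<j$, the $R$-module $\HT(X^K,X^K_i)$ is generated by the image of $H^*_{T/K}(X^K,X^K_i)$.
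\end{enumerate}
\end{theorem}

For $k=\Q$ condition (G) is void, and (S) is the criterion of~\cite{AFP}. In general (G) is a depth condition (Lemma~\ref{lem:inflation}). Over $\Z_{(p)}$ it can be replaced by the requirement that $H^*_{T/K}(X^K,X^K_i)$ vanish if $\rk K>r-i$ and be zero or Cohen--Macaulay of dimension $r-i$ if $\rk K=r-i$ (Proposition~\ref{prop:explicit}). Neither (S) nor (G) can be omitted.

Two vanishing conditions will recur. In both, $p$ runs through the primes that are not invertible in $k$, and a $p$-torus is a group $(\Z/p)^n$.
\begin{itemize}
\item[$(V_i)$] $H^*(X^K,X^K_i;\F_p)=0$ for all $p$-tori $K\subset T$ of rank $r-i$.
\item[$(W_i)$] $H^*(X^K,X^K_i;\F_p)=0$ for all $p$-tori $K\subset T$ of rank $r-i+1$.
\end{itemize}
The first holds if all isotropy groups are connected, and the second if all their component groups are cyclic. Our answer to the second question is contained in Theorem~\ref{thm:ext}, which also compares the relevant spectral sequences.

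\begin{theorem}\label{thm:intro-ext}
Let $k$ be a principal ideal domain. There are isomorphisms of $R$-modules
\[
H^j\bigl(\AB^*(X;\Hom_k(V,E))\bigr)\cong\Ext^j_R\bigl(\hHT(X;V),R\otimes E\bigr)
\]
for all $j$, all $k$-modules $V$ and all injective $k$-modules $E$ if and only if $(V_i)$ holds for all $i$.
\end{theorem}

If $k$ is a field, then $V=E=k$ gives the formula of~\cite{AFP}. For $k=\Z$, the choice $V=E=\Q/\Z$ computes $H^j(\AB^*(X;\Z))\otimes\widehat\Z$. The injective module is needed: the literal integral analogue of the rational formula fails for a trivial action on a space with torsion.

Theorem~\ref{thm:intro-partial} shows in particular that integral exactness constrains the isotropy groups.

\begin{corollary}\label{cor:intro-Z}
Let $k=\Z$ and $0\le j\le r$. If \eqref{eq:AB} is exact at all positions $\le j-2$, then $(W_i)$ holds for all $i<j$. The converse is true if $\HT(X)$ is a $j$-th syzygy.
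\end{corollary}

The sufficient condition of Franz--Puppe is that $X^K\subset X_i$ for the groups $K$ in $(W_i)$. So it is necessary up to homology, and for closed orientable manifolds it is necessary as it stands (Corollary~\ref{cor:manifolds}).

\begin{corollary}\label{cor:intro-gkm}
Let $k=\Z$ and $r\ge2$. Assume that $X_0$ is finite and that $X_1$ is obtained from it by attaching rotating $2$-spheres at their poles. The GKM description
\[
\HT(X)=\bigl\{\,(f_x)\in R^{X_0}:f_x\equiv f_y\bmod\chi\text{ for each sphere of weight $\chi$ from $x$ to $y$}\,\bigr\}
\]
is valid if and only if $\HT(X)$ is reflexive and $H^*(X^K,X^K_1;\F_p)=0$ for the maximal $p$-torus $K\subset T$ and every prime $p$.
\end{corollary}

Several ingredients are borrowed. The depth count along the orbit filtration is due to Atiyah, and we use it much as in~\cite{FP11} and~\cite[Sec.~3]{AFP21}. The diagonal filtration in Section~\ref{sec:ext} comes from~\cite[Sec.~4]{AFP}. Passing recursively from $X$ to fixed point sets of finite subgroups, with the quotient torus acting, is the idea behind Zoller's algorithm. The main new point is that exactness itself descends to these fixed point sets and forces (G).

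Section~\ref{sec:algebra} contains the commutative algebra we need, and Section~\ref{sec:cohomology} treats localization and change of the torus. The two main theorems are proved in Section~\ref{sec:main}. In Section~\ref{sec:consequences} we derive the corollaries and a version for equivariant $K$-theory, where no condition on the isotropy groups appears. Section~\ref{sec:examples} gives three examples.

\section{Algebraic background}\label{sec:algebra}

\subsection{Standing assumptions}

All rings are commutative and Noetherian, and in this section all modules are finitely generated. The zero module has infinite depth, and every sequence is regular on it. We use the following facts from~\cite[Ch.~1]{BH}. One has
\begin{equation}\label{eq:grade}
\grade(\aaa,N)=\min\{\,\depth N_\p:\p\supset\aaa\,\}.
\end{equation}
In a local ring, $n$ elements of the maximal ideal form an $N$-regular sequence if and only if the ideal they generate has grade at least $n$ on $N$. Grade is unchanged by flat local extensions. If $N$ is a graded module over a polynomial ring, $\aaa$ a homogeneous ideal and $x$ homogeneous of positive degree, then Koszul homology and Nakayama's lemma give
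\begin{equation}\label{eq:plus-one}
\grade(\aaa+(x),N)\le\grade(\aaa,N)+1.
\end{equation}
A polynomial ring over a local ring has a unique maximal homogeneous ideal $\m$. For graded modules and ideals, vanishing, dimension and grade can be determined after localizing at $\m$.

\subsection{Relative syzygies}

Let $R$ be a polynomial or Laurent polynomial ring over $k$. The \emph{relative height} of a prime $\p\subset R$ is $h(\p)=\dim R_\p/(\p\cap k)R_\p$, and relative syzygies are defined as in the introduction. If $k$ is a field or $\Z$, then $M$ is a $j$-th syzygy in the usual sense if and only if
\begin{equation}\label{eq:syzygy}
\depth M_\p\ge\min(j,\height\p)\qquad\text{for all }\p,
\end{equation}
and the second syzygies are the reflexive modules~\cite[Sec.~16E]{BV}.

\begin{lemma}\label{lem:extended}
Let $S\subset R$ be the (Laurent) polynomial ring on $i$ of the variables, and let $N$ be an $S$-module. Then $\depth(R\otimes_SN)_\p\ge h(\p)-i$ for all $\p$.
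\end{lemma}

\begin{proof}
Put $\p'=\p\cap S$. The local homomorphism $S_{\p'}\to R_\p$ is flat, and its closed fibre is regular of dimension $h(\p)-h(\p')\ge h(\p)-i$. The depth in question is the sum of this dimension and $\depth N_{\p'}$.
\end{proof}

The next lemma is a variant of~\cite[Lemma~3.1]{AFP21}.

\begin{lemma}\label{lem:chase}
Let $0\to N_{i-1}\to L^i\to N_i\to0$, for $0\le i<a$, be exact sequences over a local ring such that $\depth L^i\ge a-i$. Then $\depth N_{-1}\ge a$. If $\depth N_{-1}>a$, then $\depth N_{a-1}>0$.
\end{lemma}

\begin{proof}
We have $\depth N_{i-1}\ge\min(\depth L^i,\depth N_i+1)$. Descending induction gives $\depth N_{i-1}\ge a-i$. Also $\depth N_i\ge\min(\depth L^i,\depth N_{i-1}-1)$. If $\depth N_{-1}>a$, then ascending induction gives $\depth N_i\ge a-i$.
\end{proof}

\section{Equivariant homology and cohomology}\label{sec:cohomology}

\subsection{Standing assumptions}

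All $T$-spaces and $T$-pairs are finite $T$-CW complexes and pairs of such (but see Remark~\ref{rem:spaces}). Cohomology has coefficients in $k$ unless stated otherwise. Equivariant cohomology is then finitely generated over $R$ and commutes with localization of $k$. We usually suppress degree shifts.

We identify the character group $\Lambda$ of $T$ with $H^2(BT;\Z)$ and regard characters as elements of $R$. For a torus $G$ we write $R_G=H^*(BG)$. If a subtorus $H\subset T$ acts trivially on a pair $(A,B)$, then it splits off, and
\begin{equation}\label{eq:kunneth}
\HT(A,B)=R\otimes_{R_{T/H}}H^*_{T/H}(A,B).
\end{equation}
The rank of a finite abelian $p$-group is its minimal number of generators. If $L\subset T$ is closed and $L/L^0$ is a $p$-group, then the finite groups $L[p^n]=\{g\in L:g^{p^n}=1\}$ have dense union in $L$. Since $X$ has finitely many isotropy groups, it follows that
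\begin{equation}\label{eq:approx}
X^L=X^{L[p^n]}\qquad\text{for large }n.
\end{equation}

\subsection{Localization}

For a prime $\p\subset R$, let $T_\p\subset T$ be the common kernel of the characters lying in $\p$. Its character group embeds into the additive group of $R/\p$. Hence $T_\p$ is a subtorus if $R/\p$ has characteristic $0$, and a $p$-torus if the characteristic is $p$. By the Smith normal form, $\p$ contains $r-\rk T_\p$ members of some basis of $\Lambda$. In particular,
\begin{equation}\label{eq:rank}
\rk T_\p\ge r-h(\p).
\end{equation}
We need the following form of the localization theorem.

\begin{lemma}\label{lem:loc}
If $K\subset T_\p$ is a closed subgroup, then $\HT(A,B)_\p\to\HT(A^K,B^K)_\p$ is an isomorphism for every $T$-pair $(A,B)$.
\end{lemma}

\begin{proof}
If $K\not\subset L$, then some character is trivial on $L$, but not on $T_\p$. It annihilates $\HT(T/L)$ and does not lie in $\p$. Now use induction over the cells.
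\end{proof}

\subsection{Restriction and inflation}

\begin{lemma}\label{lem:res}
Let $G$ be a torus, $f=(f_1,\dots,f_n)$ part of a basis of its character group and $G'$ the common kernel. Let $(A,B)$ be a $G$-pair and $M=H_G^*(A,B)$. The restriction $M\to H^*_{G'}(A,B)$ is onto at a prime $\PP\supset(f)$ if and only if $f$ is $M_\PP$-regular. It is onto if and only if $\grade((f),M)\ge n$, and then $H^*_{G'}(A,B)=M/(f)M$.
\end{lemma}

\begin{proof}
Let $M_b$ be the equivariant cohomology of $(A,B)$ for the common kernel of $f_1,\dots,f_b$, localized at $\PP$. The Gysin sequence reads
\[
0\to M_{b-1}/f_bM_{b-1}\to M_b\to\ker(f_b\colon M_{b-1}\to M_{b-1})\to0.
\]
If $f$ is regular, then $M_b=M_0/(f_1,\dots,f_b)M_0$ by induction. Conversely, assume that $M_0\to M_n$ is onto. Then so is $M_{n-1}\to M_n$. Hence $f_n$ is regular on $M_{n-1}$ with quotient $M_n$. By Nakayama's lemma $M_0\to M_{n-1}$ is onto, and we conclude by induction on $n$. The last assertion follows because $f$ annihilates $H^*_{G'}(A,B)$.
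\end{proof}

For the rest of this subsection, $(k,\n)$ is local of residue characteristic $p>0$.

\begin{lemma}\label{lem:vanishing}
$\HT(A,B)=0$ if and only if $H^*(A,B;\F_p)=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:res} and the Serre spectral sequence, $\HT(A,B)$ vanishes if and only if $H^*(A,B)$ does. A finite complex of finitely generated free $k$-modules is acyclic if and only if it is acyclic modulo $\n$.
\end{proof}

Let $K\subset T$ be a finite $p$-subgroup of rank $\rho$, and let $(A,B)$ be a $T/K$-pair. Put $S=R_{T/K}$ and $N=H^*_{T/K}(A,B)$. We say that $(A,B)$ is \emph{$K$-inflated} if the inflation map
\begin{equation}\label{eq:inflation}
R\otimes_SN\to\HT(A,B)
\end{equation}
is onto. There is a basis $t_1,\dots,t_r$ of $\Lambda$ such that the characters of $T/K$ have the basis
\[
s_b=n_bt_b\quad(b\le\rho),\qquad s_b=t_b\quad(b>\rho),
\]
where the $n_b>1$ are powers of $p$. Let $\m$ be the maximal homogeneous ideal of $S$, and put
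\[
\aaa_K=(p,s_1,\dots,s_\rho)\subset S,\qquad
\p_K=\m R=\n R+(t_{\rho+1},\dots,t_r)\subset R.
\]
Thus $\aaa_K$ is generated by $p$ and the characters of $T/K$ that are divisible by $p$ in $\Lambda$. The ideal $\p_K$ is prime, and $T_{\p_K}=K$ if $K$ is a $p$-torus.

\begin{lemma}\label{lem:inflation}
The following are equivalent, and they imply that \eqref{eq:inflation} is bijective.
\begin{enumerate}
\item $(A,B)$ is $K$-inflated.
\item The map \eqref{eq:inflation} is onto after localizing at $\p_K$.
\item $\grade(\aaa_K,N)\ge\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G=T/K\times(S^1)^\rho$ act on $(A,B)$ through its first factor. Then $R_G=S[u]$ with $u=(u_1,\dots,u_\rho)$, and $H^*_G(A,B)=N[u]$. The map $g\mapsto(gK,t_1(g),\dots,t_\rho(g))$ identifies $T$ with the common kernel of the characters
\[
f_b=s_b-n_bu_b\qquad(1\le b\le\rho),
\]
which are part of a basis. We have $R=S[u]/(f)$, and \eqref{eq:inflation} is the map $N[u]/(f)N[u]\to\HT(A,B)$ induced by restriction. So Lemma~\ref{lem:res} applies, and it shows that \eqref{eq:inflation} is bijective if it is onto.

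$(1)\Rightarrow(2)$ is clear.

$(2)\Rightarrow(3)$: The preimage of $\p_K$ in $S[u]$ is $\PP=\m S[u]$. Hence $f$ is regular on $N[u]_\PP$. It lies in $\aaa_KS[u]$, and $S_\m\to S[u]_\PP$ is flat and local. Therefore $\grade(\aaa_K,N)\ge\rho$.

$(3)\Rightarrow(1)$: By \eqref{eq:grade} we have to show that $\depth N[u]_\PP\ge\rho$ for each prime $\PP\supset(f)$. If $p\in\PP$, then $\PP\supset\aaa_K$, and we use (3). Otherwise we note that the elements $u_b-s_b/n_b$ form a regular sequence on $N[1/p][u]$.
\end{proof}

\begin{lemma}\label{lem:tower}
Let $K'\subset K$. If $(A,B)$ is $K$-inflated, then it is $K'$-inflated, and it is $K/K'$-inflated as a $T/K'$-pair. If $K'$ is the group of $p$-th powers in $K$, then the last property conversely implies that $(A,B)$ is $K$-inflated.
\end{lemma}

\begin{proof}
The first claim holds because inflation from $T/K$ factors through $T/K'$. The ideal $\aaa_K\subset S$ is obtained from $\aaa_{K/K'}\subset S$ by adjoining $\rk K-\rk K/K'$ characters. So the second claim follows from \eqref{eq:plus-one} and Lemma~\ref{lem:inflation}. In the last case the two ranks are equal, hence so are the two ideals.
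\end{proof}

\subsection{Equivariant homology}\label{sec:homology}

Let $k$ be a principal ideal domain, and let $C_T^*(A,B)$ be the singular Cartan model~\cite[Sec.~3.2]{AFP}, which is available over any coefficient ring~\cite{Fr03}. It is a natural dg $R$-module with cohomology $\HT(A,B)$.

Finitely generated graded $R$-modules have finite free resolutions. Hence a dg module with finitely generated cohomology has a semifree model of finite rank. Applying this successively to mapping cones, we get dg modules
\[
P=P^0\supset P^1\supset\dots\supset P^{r+1}=0
\]
with semifree subquotients of finite rank, together with compatible quasi-isomorphisms $P^i\to C_T^*(X,X_{i-1})$. For a $k$-module $V$, the filtered complex $P\otimes V$ computes $\HT(X;V)$ and the spectral sequence of the orbit filtration. We define
\[
\hHT(X;V)=H^*\bigl(\Hom_R(P,R\otimes V)\bigr).
\]
Here and below, $\Hom$ and $\Ext$ over $R$ are graded. For a field $V=k$ this is the equivariant homology of~\cite[Sec.~3.3]{AFP}.

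\section{The main results}\label{sec:main}

\subsection{The orbit filtration}

For a finite subgroup $K\subset T$ we abbreviate
\[
N_i(K)=H^*_{T/K}(X^K,X^K_i),\qquad N_i=N_i(1),\qquad\AB^i=\HT(X_i,X_{i-1}).
\]
In particular, $N_{-1}=\HT(X)$. We say that $X$ satisfies $(E_i)$ if $N_i\to N_{i-1}$ is zero, that is, if
\begin{equation}\label{eq:short}
0\to N_{i-1}\to\AB^i\to N_i\to0
\end{equation}
is exact. The differential $\AB^{i-1}\to\AB^i$ factors through $N_{i-1}$. It follows by induction that \eqref{eq:AB} is exact at all positions $\le j-2$ if and only if $(E_i)$ holds for $0\le i<j$; compare~\cite[Lemma~4.1]{FP07}. For $j=r$ this is equivalent to exactness everywhere.

The space $X_i$ is the union of the sets $X^H$, where $H$ runs through the subtori of rank $r-i$, and two of them meet inside $X_{i-1}$. Hence
\begin{equation}\label{eq:strata}
\AB^i=\bigoplus_H\HT(X^H,X^H_{i-1}),
\end{equation}
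with finitely many non-zero summands. From \eqref{eq:kunneth} and Lemma~\ref{lem:extended} we get
\begin{equation}\label{eq:depth-AB}
\depth\AB^i_\p\ge h(\p)-i\qquad\text{for all }\p.
\end{equation}
For $0\le j\le r$, we say that $X$ satisfies $(R_j)$ if the restriction $\HT(X)\to H^*_{T'}(X)$ is onto for every subtorus $T'$ of rank $r-j$.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item If $(E_i)$ holds for all $i<j$, then $\HT(X)$ is a relative $j$-th syzygy.
\item If $\HT(X)$ is a relative $j$-th syzygy, then $(R_j)$ holds.
\item Assume $(E_i)$ for all $i<a$, and let $\p$ be an associated prime of the image of $N_a\to N_{a-1}$. Then $h(\p)<a$ or $\depth\HT(X)_\p\le a$.
\item If in addition $(R_j)$ holds for some $j>a$, then $\rk T_\p\ge r-a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Localize \eqref{eq:short} at $\p$ and apply \eqref{eq:depth-AB} and Lemma~\ref{lem:chase} with $a=\min(j,h(\p))$.

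(2) A prime containing $j$ members of a basis of $\Lambda$ has relative height at least $j$. Use \eqref{eq:grade} and Lemma~\ref{lem:res}.

(3) Otherwise Lemma~\ref{lem:chase} gives $\depth(N_{a-1})_\p>0$, although $\p$ is associated to $N_{a-1}$.

(4) Otherwise $\p$ contains $a+1$ members of a basis of $\Lambda$, so that $h(\p)>a$. By $(R_j)$, Lemma~\ref{lem:res} and \eqref{eq:plus-one}, these elements generate an ideal of grade at least $a+1$ on $\HT(X)$. This contradicts (3).
\end{proof}

\subsection{Descent to fixed point sets}

In this subsection $(k,\n)$ is local of residue characteristic $p>0$. When we say that $X^K$ satisfies $(E_i)$ or $(R_j)$, we always refer to the action of $T/K$.

\begin{lemma}\label{lem:chain}
Let $0\le i<r$.
\begin{enumerate}
\item There is no infinite chain $K_0\subset K_1\subset\cdots$ of finite $p$-subgroups of $T$ such that, for all $n$, the quotient $K_{n+1}/K_n$ is a $p$-torus of rank $\ge r-i$ and $N_i(K_n)\ne0$.
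\item Let $K$ be a finite $p$-subgroup with $\dim N_i(K)\ge r-i+\dim k$. Then there is a $K'\supset K$ such that $K'/K$ is a $p$-torus of rank $\ge r-i$ and $N_i(K')\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $K_n$ has at least $p^{n(r-i)}$ elements, and it is annihilated by $e=p^n|K_0|$. As $X^{K_n}\not\subset X_i$, it lies in an isotropy group $L$ of dimension at most $r-i-1$. But $L$ has at most $|L/L^0|\,e^{r-i-1}$ elements annihilated by $e$. Since only finitely many $L$ occur, this is impossible for large $n$.

(2) The module $N_i(K)/\n N_i(K)$ has dimension at least $r-i$. So the support of $N_i(K)$ contains a prime $\p\supset\n$ with $h(\p)\le i$. Define $K'$ by $K'/K=(T/K)_\p$, and use \eqref{eq:rank} and Lemmas~\ref{lem:loc} and~\ref{lem:vanishing}.
\end{proof}

The next lemma is the key step in the proofs of both main theorems.

\begin{lemma}\label{lem:descent}
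Let $K\subset T$ be a $p$-torus such that $(X^K_a,X^K_{a-1})$ is $K$-inflated. Assume that $N_a\to N_{a-1}$ vanishes after localizing at $\p_K$. Then $X^K$ satisfies $(E_a)$, and $(X^K,X^K_a)$ is $K$-inflated.
\end{lemma}

\begin{proof}
Put $S=R_{T/K}$ and $\p=\p_K$. The connecting homomorphisms give a commutative square
\[
\begin{array}{ccc}
R_\p\otimes_SH^*_{T/K}(X^K_a,X^K_{a-1})&\xrightarrow{\ 1\otimes\delta\ }&R_\p\otimes_SN_a(K)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
\HT(X^K_a,X^K_{a-1})_\p&\longrightarrow&\HT(X^K,X^K_a)_\p.
\end{array}
\]
The left map is onto by hypothesis. By Lemma~\ref{lem:loc} the bottom map is $\AB^a_\p\to(N_a)_\p$, which is onto as well. Hence the right map is onto. By Lemma~\ref{lem:inflation} it is bijective, and $(X^K,X^K_a)$ is $K$-inflated. It follows that $R_\p\otimes_S\operatorname{coker}\delta=0$. Since $S_\m\to R_\p$ is local, Nakayama's lemma gives $(\operatorname{coker}\delta)_\m=0$. The cokernel is graded, so $\delta$ is onto.
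\end{proof}

\begin{proposition}\label{prop:descent}
Assume that $X$ satisfies $(E_0),\dots,(E_a)$, and let $K\subset T$ be a finite $p$-subgroup. Then $X^K$ satisfies $(E_0),\dots,(E_a)$, and $(X^K,X^K_a)$ is $K$-inflated.
\end{proposition}

\begin{proof}
We use induction on $a$, for all $T$, $X$ and $K$ at once. So $X^K$ satisfies $(E_i)$ for $i<a$.

We first show that $(X^K_a,X^K_{a-1})$ is $K$-inflated. For $a=0$ this follows from \eqref{eq:kunneth}. For $a>0$, the decomposition \eqref{eq:strata} reduces us to the pairs $(X^{KH},X^{KH}_{a-1})$, where $H$ is a subtorus of rank $r-a$. By \eqref{eq:approx} we have $X^{KH}=X^{K''}$ for some finite $p$-group $K''\supset K$. The pair $(X^{K''},X^{K''}_{a-1})$ is $K''$-inflated by induction, hence $K$-inflated.

If $K$ is a $p$-torus, then Lemma~\ref{lem:descent} completes the proof. In general we use a second induction, on $|K|$. Let $K'$ be the group of $p$-th powers in $K\ne1$. By induction, $X^{K'}$ satisfies $(E_0),\dots,(E_a)$. We apply the case already settled to the $T/K'$-space $X^{K'}$ and the $p$-torus $K/K'$. It shows that $X^K$ satisfies $(E_a)$ and that $(X^K,X^K_a)$ is $K/K'$-inflated. By Lemma~\ref{lem:tower} this pair is $K$-inflated.
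\end{proof}

\subsection{Partial exactness}

\begin{theorem}\label{thm:partial}
Let $k$ be local of residue characteristic $p\ge0$, and let $0\le j\le r$. Let $K$ range over the finite $p$-subgroups of $T$, with $K=1$ if $p=0$. The following are equivalent.
\begin{enumerate}
\item The sequence \eqref{eq:AB} is exact at all positions $\le j-2$.
\item For all $K$, the module $H^*_{T/K}(X^K)$ is a relative $j$-th syzygy, and $(X^K,X^K_i)$ is $K$-inflated for $0\le i<j$.
\item $X^K$ satisfies $(R_j)$ if $K=1$ or $\rk K>r-j$, and $(X^K,X^K_i)$ is $K$-inflated if $0\le i<j$ and $\rk K\ge r-i$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$ follows from Proposition~\ref{prop:descent} and Lemma~\ref{lem:basic}(1), and $(2)\Rightarrow(3)$ from Lemma~\ref{lem:basic}(2).

$(3)\Rightarrow(1)$: Call $K$ admissible if $K=1$ or $\rk K>r-j$. We prove by induction on $a<j$ that $X^K$ satisfies $(E_a)$ for all admissible $K$. Suppose that $N_a(K)\to N_{a-1}(K)$ is non-zero, and let $\p\subset R_{T/K}$ be an associated prime of its image. Write $(T/K)_\p=K'/K$. This group has rank at least $r-a$ by Lemma~\ref{lem:basic}(4). By Lemma~\ref{lem:loc}, the map
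\begin{equation}\label{eq:nonzero}
H^*_{T/K}(X^{K'},X^{K'}_a)\to H^*_{T/K}(X^{K'},X^{K'}_{a-1})
\end{equation}
is non-zero. If $K'/K$ were a subtorus, we would have $X^{K'}\subset X_a$, which is absurd. This settles the case $p=0$.

For $p>0$ it shows that $K'/K$ is a $p$-torus. Since $\rk K'\ge r-a$, the group $K'$ is admissible, and $(X^{K'},X^{K'}_a)$ is $K'$-inflated. By Lemma~\ref{lem:tower}, the source of \eqref{eq:nonzero} is generated by the image of $N_a(K')$. Hence $N_a(K')\to N_{a-1}(K')$ is non-zero, and we can repeat the argument with $K'$. This produces a chain that is forbidden by Lemma~\ref{lem:chain}(1).
\end{proof}

\begin{remark}\label{rem:spaces}
The proof of Theorem~\ref{thm:partial} uses the cell structure only to obtain finitely many isotropy groups, finite generation, Lemma~\ref{lem:loc} and \eqref{eq:strata}. With Alexander--Spanier cohomology these are available for paracompact, finite-dimensional $T$-spaces with finitely many orbit types such that all $H^*(X^L)$ are finitely generated; see~\cite[Sec.~3.2]{AP} and~\cite[Secs.~2 and~4]{FP11}. The theorem therefore holds for these spaces, too.
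\end{remark}

\subsection{The cohomology of the Atiyah--Bredon complex}\label{sec:ext}

We begin with a remark that is valid for any $k$. If $(V_i)$ holds, then
\begin{equation}\label{eq:V}
(N_i)_\p=0\qquad\text{whenever }\rk T_\p\ge r-i.
\end{equation}
Indeed, if $T_\p$ is a subtorus, then its fixed points lie in $X_i$, and we use Lemma~\ref{lem:loc}. Otherwise we apply that lemma to a $p$-torus $K\subset T_\p$ of rank $r-i$, and then Lemma~\ref{lem:vanishing} to the local ring $k_{\p\cap k}$.

\begin{theorem}\label{thm:ext}
Let $k$ be a principal ideal domain. Let $V$ range over all $k$-modules and $E$ over the injective ones. The following are equivalent.
\begin{enumerate}
\item $(V_i)$ holds for $0\le i\le r$.
\item For all $V$ and $E$, the spectral sequence of the orbit filtration converging to $\HT(X;\Hom_k(V,E))$ is isomorphic, from the $E_2$ page on, to the universal coefficient spectral sequence with $E_2^j=\Ext^j_R(\hHT(X;V),R\otimes E)$.
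\item For all $V$, $E$ and $j$,
\[
H^j(\AB^*(X;\Hom_k(V,E)))\cong\Ext^j_R(\hHT(X;V),R\otimes E).
\]
\item If $\kappa$ is a quotient field of $k$ by a maximal ideal and has positive characteristic, then $H^j(\AB^*(X;\kappa))$ has Krull dimension at most $r-j$ for all $j$.
\end{enumerate}
\end{theorem}

We prepare the proof with two lemmas. Let $\CC_i$ be the class of graded $R$-modules that have a finite filtration whose quotients are shifts of modules $R/(W)\otimes B$. Here $W\subset\Lambda$ is a direct summand of rank $i$, and $B$ is any $k$-module. Tensoring the Koszul resolution of $R/(W)$ with a free resolution of $B$, we find
\begin{equation}\label{eq:koszul}
\Ext^q_R(R/(W)\otimes B,R\otimes V)\cong R/(W)\otimes\Ext_k^{q-i}(B,V)
\end{equation}
up to a shift. Let $I^0\to I^1\to\cdots$ be the minimal graded injective resolution of $R\otimes E$. It is finite because $R$ has finite global dimension.

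\begin{lemma}\label{lem:class}
Let $Q\in\CC_i$.
\begin{enumerate}
\item $\Ext^q_R(Q,R\otimes E)=0$ for $q\ne i$.
\item $\Hom_R(Q,I^q)=0$ for $q<i$.
\item $\Hom_R(Q,Q')=0$ for $Q'\in\CC_b$ and $b<i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $Q=R/(W)\otimes B$. Then (1) follows from \eqref{eq:koszul}.

For (2) we show by induction on $q<i$ that $\Hom_R(R/(W),I^q)=0$. Let $Z$ be the kernel of $I^q\to I^{q+1}$. By induction and (1), we have $\Hom_R(R/(W),Z)=\Ext^q_R(R/(W),R\otimes E)=0$. Now use that $Z$ is essential in $I^q$.

For (3) let $Q'=R/(W')\otimes B'$. Its associated primes are of the form $\q R+(W')$ with $\q\subset k$ prime. They have relative height $b$, so none of them contains $W$.
\end{proof}

With $P$ as in Section~\ref{sec:homology}, put
\[
D=\Hom_R(P,R\otimes V),\qquad D_i=\Hom_R(P/P^{i+1},R\otimes V),\qquad Q_i=H^*(D_i/D_{i-1}).
\]

\begin{lemma}\label{lem:degenerate}
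Assume $(V_i)$ for all $i$. Then $Q_i\in\CC_i$, and the modules $H^*(D_i)$ form a filtration of $\hHT(X;V)$ with quotients $Q_i$.
\end{lemma}

\begin{proof}
If $h(\p)<i$, then $N_{i-1}$ and $N_i$ vanish at $\p$ by \eqref{eq:rank} and \eqref{eq:V}, hence so does $\AB^i$. Consider a summand $R\otimes_SN$ of \eqref{eq:strata}, where $S=R_{T/H}$ has $i$ variables. The minimal primes of $N$ are homogeneous and, by what we have just seen, of relative height $i$. So they contain the variables, and $N$ is concentrated in finitely many degrees.

By \eqref{eq:koszul} for the ring $S$, the module $\Ext^q_S(N,S\otimes V)$ is concentrated in finitely many degrees, and it vanishes for $q\notin\{i,i+1\}$. By flat base change, $\Ext^q_R(\AB^i,R\otimes V)$ lies in $\CC_i$ and vanishes for $q\notin\{i,i+1\}$. These modules form the $E_2$ page of a universal coefficient spectral sequence converging to $Q_i$. It has two adjacent columns only, so $Q_i\in\CC_i$.

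By induction, $H^*(D_{i-1})$ is an iterated extension of the $Q_b$ with $b<i$. The connecting map $Q_i\to H^*(D_{i-1})$ therefore vanishes by Lemma~\ref{lem:class}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
$(1)\Rightarrow(2)$: We adapt the proof of~\cite[Thm.~4.8]{AFP}. Let $\III$ be the total complex of the resolution $(I^q)$. On $\Hom_R(D,\III)$ we consider the finite filtrations
\[
\OO^n=\Hom_R(D/D_{n-1},\III),\qquad\II^n=\Hom_R(D,\III^{\ge n}),\qquad\DD^n=\OO^n\cap\II^n.
\]
We have $\Hom_R(D/D_{n-1},R\otimes E)=P^n\otimes\Hom_k(V,E)$. This complex maps quasi-isomorphically to $\OO^n$ because $\Ext^q_R(R\otimes V,R\otimes E)=0$ for $q>0$. So $\OO$ gives the spectral sequence of the orbit filtration. The filtration $\II$ gives the universal coefficient spectral sequence, whose $E_1$ page is the complex $L^*=\Hom_R(H^*(D),I^*)$.

The quotient $\OO^n/\DD^n$ is an iterated extension of complexes $\Hom_R(D_i/D_{i-1},I^q)$ with $q<n\le i$. Their cohomology $\Hom_R(Q_i,I^q)$ vanishes by Lemma~\ref{lem:class}(2). Hence $E_1(\DD)\to E_1(\OO)$ is an isomorphism.

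It remains to show that $E_1(\DD)\to L^*$ is a quasi-isomorphism. Filter $L^*$ by
\[
F^iL^*=\Hom_R\bigl(H^*(D)/H^*(D_{i-1}),I^*\bigr).
\]
By Lemmas~\ref{lem:class} and~\ref{lem:degenerate}, the $i$-th quotient is $\Hom_R(Q_i,I^*)$. This complex starts in degree $i$, and its only cohomology is the module $Z^i$ of cocycles in that degree. In the sequence
\[
\DD^n/\DD^{n+1}\to\Hom_R(D_n/D_{n-1},\III^{\ge n})\to\OO^n/\OO^{n+1},
\]
the second map and the composition are quasi-isomorphisms, hence so is the first map. Filtering the middle term by degree in $\III$, we see that projection to $I^n$ identifies its cohomology with $Z^n$. Consequently, $E_1^n(\DD)\to L^n$ takes values in $F^nL^n$ and maps $E_1^n(\DD)$ isomorphically onto $Z^n$ modulo $F^{n+1}$. If we filter $E_1(\DD)$ by $n$, then $E_1(\DD)\to L^*$ is a quasi-isomorphism on each filtration quotient. This proves the claim.

$(2)\Rightarrow(3)$ is clear.

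$(3)\Rightarrow(4)$: Take $V=\kappa$ and let $E$ be its injective hull, so that $\Hom_k(V,E)=\kappa$. The module $Q=\hHT(X;\kappa)$ is finitely generated over $R'=R\otimes\kappa$. Change of rings gives $\Ext^j_R(Q,R\otimes E)=\Ext^j_{R'}(Q,R')$, and this has dimension at most $r-j$.

$(4)\Rightarrow(1)$: Let $p$ be a prime that is not invertible in $k$. Choose $\kappa$ of characteristic $p$ and use it as the coefficient ring. We prove $(V_a)$ for this $p$ by induction on $a$. The case $a=r$ is trivial, so let $a<r$.

We claim that $(X^K_a,X^K_{a-1})$ is $K/K'$-inflated for all finite $p$-subgroups $K'\subset K$. By \eqref{eq:strata} it suffices to consider the pairs $(X^{KH},X^{KH}_{a-1})$, where $H$ is a subtorus of rank $r-a$. If $K\subset H$, the claim follows from \eqref{eq:kunneth}. Otherwise $a>0$, and $KH$ contains a $p$-torus of rank $r-a+1$. Its fixed point pair in $(X,X_{a-1})$ is acyclic by $(V_{a-1})$. By \eqref{eq:approx} and Smith theory, $(X^{KH},X^{KH}_{a-1})$ is acyclic, too. The claim follows.

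Now suppose that $K_0$ is a $p$-torus of rank $r-a$ with $N_a(K_0)\ne0$. The prime $\p=\p_{K_0}$ has height $a$. By (4), the complex $\AB^*(X)_\p$ is exact at all positions $>a$. The localized spectral sequence of the filtered pair $(X,X_{a-1})$ is therefore concentrated in column $a$ from the second page on. So $(N_{a-1})_\p\to\AB^a_\p$ is injective, and Lemma~\ref{lem:descent} applies. Together with Lemma~\ref{lem:inflation} it shows that $K=K_0$ has the following property:
\begin{equation}\label{eq:good}
X^K\text{ satisfies }(E_a),\qquad N_a(K)\ne0,\qquad\dim N_a(K)\ge r-a.
\end{equation}
Given any $K$ with this property, Lemma~\ref{lem:chain}(2) provides a $K'$ such that $K'/K$ is a $p$-torus of rank $\ge r-a$ and $N_a(K')\ne0$. By our claim, Lemma~\ref{lem:descent} applies to the $T/K$-space $X^K$ and the subgroup $K'/K$. Hence $K'$ satisfies \eqref{eq:good} as well. Iterating, we contradict Lemma~\ref{lem:chain}(1). Thus $N_a(K_0)=0$, and $(V_a)$ follows from Lemma~\ref{lem:vanishing}.
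\end{proof}

\section{Consequences and applications}\label{sec:consequences}

Throughout this section we assume $0\le j\le r$.

\subsection{Restrictions on the isotropy groups}

\begin{proposition}\label{prop:forced}
Let $k$ be local of dimension $d$ and residue characteristic $p>0$, and let $0\le i<r$. Assume that $(X^K,X^K_i)$ is $K$-inflated for all finite $p$-subgroups $K$ of rank at least $r-i+d$. Then $H^*(X^K,X^K_i;\F_p)=0$ for all these $K$. This applies in particular if \eqref{eq:AB} is exact at all positions $\le i-1$.
\end{proposition}

\begin{proof}
If $N_i(K)\ne0$, then $\dim N_i(K)\ge\rk K\ge r-i+d$ by Lemma~\ref{lem:inflation}. Lemma~\ref{lem:chain}(2) gives a larger group $K'$ with $N_i(K')\ne0$, and its rank is again at least $r-i+d$. Iterating, we contradict Lemma~\ref{lem:chain}(1). Now use Lemma~\ref{lem:vanishing}, and Theorem~\ref{thm:partial} for the last sentence.
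\end{proof}

\begin{corollary}\label{cor:connected}
Let $k$ be any Noetherian ring. Assume that $(V_i)$ holds for all $i<j$, for instance that all isotropy groups are connected. Then the following are equivalent.
\begin{enumerate}
\item The sequence \eqref{eq:AB} is exact at all positions $\le j-2$.
\item $\HT(X)$ is a relative $j$-th syzygy.
\item $\HT(X)\to H^*_{T'}(X)$ is onto for all subtori $T'$ of rank $r-j$.
\end{enumerate}
If $k$ is Artinian, for example a field, then (1) conversely implies $(V_i)$ for all $i<j$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:basic} gives $(1)\Rightarrow(2)\Rightarrow(3)$. If (3) holds and $a<j$ is minimal such that $(E_a)$ fails, then Lemma~\ref{lem:basic}(4) contradicts \eqref{eq:V}. The last assertion is the case $d=0$ of Proposition~\ref{prop:forced}.
\end{proof}

For $k=\Z$, connected isotropy groups and $j=r$, the equivalence of (1) and (3) is the theorem of~\cite{FP07} quoted in the introduction.

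\subsection{Integer coefficients}

We first make the second half of Theorem~\ref{thm:partial}(3) explicit.

\begin{proposition}\label{prop:explicit}
Let $k=\Z_{(p)}$ and $0\le i<r$, and let $K$ range over the finite $p$-subgroups of $T$. The following are equivalent.
\begin{enumerate}
\item $(X^K,X^K_i)$ is $K$-inflated whenever $\rk K\ge r-i$.
\item $N_i(K)$ is zero if $\rk K>r-i$, and zero or Cohen--Macaulay of dimension $r-i$ if $\rk K=r-i$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:forced}, either condition implies that $N_i(K)=0$ for $\rk K>r-i$, and such pairs are $K$-inflated by Lemma~\ref{lem:vanishing}. So assume this vanishing, and let $\rk K=r-i$ and $N=N_i(K)\ne0$.

Let $\p$ be in the support of $N$, and put $K'/K=(T/K)_\p$. If $p\notin\p$, then $K'/K$ is a subtorus with $X^{K'}\not\subset X_i$, so that $h(\p)>i$. If $p\in\p$, then $N_i(K')\ne0$, whence $\rk K'=r-i$ and $h(\p)\ge i$. In both cases $\height\p\ge i+1$, and therefore $\dim N\le r-i$.

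If $\p\supset\aaa_K$, then $K'/K$ lies in the kernel of $s_1,\dots,s_\rho$, so that $K'\cong K\times K'/K$. Comparing ranks gives $K'=K$, that is, $\p=\m$. Hence $\grade(\aaa_K,N)=\depth N_\m$ by \eqref{eq:grade}. Now Lemma~\ref{lem:inflation} shows that the pair is $K$-inflated if and only if $\depth N_\m\ge r-i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro-Z}]
The first claim is Proposition~\ref{prop:forced} for the rings $\Z_{(p)}$. For the converse, suppose that $a<j$ is minimal such that $(E_a)$ fails. Let $\p$ be an associated prime of the image of $N_a\to N_{a-1}$, so that $(N_a)_\p\ne0$.

If $\p\cap\Z=0$, then $\rk T_\p<r-a$ by Lemma~\ref{lem:loc}, so $\height\p=h(\p)\ge a+1$. Otherwise $(W_a)$ and Lemmas~\ref{lem:loc} and~\ref{lem:vanishing} give $\rk T_\p\le r-a$, so $h(\p)\ge a$ and $\height\p=h(\p)+1\ge a+1$. In both cases $h(\p)\ge a$, and $\depth\HT(X)_\p\ge a+1$ by \eqref{eq:syzygy}. This contradicts Lemma~\ref{lem:basic}(3).
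\end{proof}

\begin{corollary}\label{cor:CM}
Let $k=\Z$, and assume that $\HT(X_i,X_{i-1})$ has projective dimension at most $i$ for all $i<j$. Then \eqref{eq:AB} is exact at all positions $\le j-2$ if and only if $\HT(X)$ is a $j$-th syzygy and $(W_i)$ holds for all $i<j$.
\end{corollary}

\begin{proof}
By the Auslander--Buchsbaum formula, $\depth\AB^i_\p\ge\height\p-i$ for $i<j$. So exactness implies \eqref{eq:syzygy} by Lemma~\ref{lem:chase}. The rest is Corollary~\ref{cor:intro-Z}.
\end{proof}

Corollary~\ref{cor:intro-gkm} is the case $j=2$. There $\AB^0$ is free, $\AB^1$ is a sum of modules $R/(\chi)$ with $\chi\ne0$, and $(W_0)$ is void.

\begin{corollary}\label{cor:manifolds}
Let $X$ be a closed orientable smooth $T$-manifold, and let $k=\Z$. If \eqref{eq:AB} is exact at all positions $\le j-2$, then $X^K\subset X_i$ for all $i<j$, all primes $p$ and all $p$-tori $K$ of rank $r-i+1$. The converse holds if $\HT(X)$ is a $j$-th syzygy.
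\end{corollary}

\begin{proof}
The manifold $X$ is a finite $T$-CW complex~\cite{Il}. A component $Y$ of $X^K$ is a closed $T$-manifold. It is orientable over $\F_p$ because for odd $p$ its normal bundle has a complex structure. Hence $H^{\dim Y}(Y,Y_i;\F_p)\cong H_0(Y\smallsetminus Y_i;\F_p)$ vanishes only if $Y\subset X_i$. So $(W_i)$ is equivalent to the stated inclusions, and Corollary~\ref{cor:intro-Z} applies.
\end{proof}

\subsection{Equivariant $K$-theory}

Atiyah's theorem~\cite[Lecture~7]{At} was originally stated for $K$-theory: the analogue of \eqref{eq:AB} is exact if $K_T^*(X)$ is free over the representation ring $R(T)=\Z[\Lambda]$. As noted in~\cite[Sec.~3]{FP11}, finite isotropy causes no trouble there. The same is true of partial exactness and of the converse.

\begin{proposition}\label{prop:K}
The analogue of \eqref{eq:AB} in equivariant $K$-theory is exact at all positions $\le j-2$ if and only if $K_T^*(X)$ is a relative $j$-th syzygy over $R(T)$.
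\end{proposition}

\begin{proof}
The analogues of \eqref{eq:kunneth} and \eqref{eq:strata} hold; for the first one it suffices to compare both sides on orbits. Lemma~\ref{lem:extended} gives \eqref{eq:depth-AB}, and parts (1) and (3) of Lemma~\ref{lem:basic} follow as before. Part (1) is the ``only if'' statement.

For an orbit $T/L$ of dimension $i$, all fibres of $K_T^*(T/L)=R(L)$ over $\operatorname{Spec}\Z$ have dimension $r-i$. So every prime $\p$ in the support of $K_T^*(X,X_a)$ has $h(\p)>a$. If $K_T^*(X)$ is a relative $j$-th syzygy and $a<j$, then its depth at such a prime exceeds $a$. Now $(E_a)$ follows from part (3) by induction.
\end{proof}

\section{Examples}\label{sec:examples}

We take integer coefficients and write $S^U$ for the one-point compactification of a representation $U$.

\begin{example}\label{ex:spheres}
Let $r=2$ and $X=S^U$, where $U$ has the linearly independent weights $\chi_1$ and $\chi_2$. Then
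\[
\HT(X)=R[u]/(u^2-\chi_1\chi_2u)
\]
is free over $R$, and the cohomology of \eqref{eq:AB} at position $0$ is $\bigl((\chi_1)\cap(\chi_2)\bigr)/(\chi_1\chi_2)$. For the weights $(p^2t_1,t_2)$ this module vanishes, and the whole sequence is exact. For the weights $(pt_1,pt_2)$ it is a shift of $R/p$. Its classes must then support a differential $d_2$, so that $H^2(\AB^*(X))\ne0$. Such failures are well known; compare the examples in~\cite{Zo}.

The two spheres have isomorphic equivariant cohomology algebras, and isomorphic equivariant homology for all coefficients. So these invariants determine neither exactness nor the cohomology of the Atiyah--Bredon complex. Both spheres satisfy (S) for all $K$, since the sets $X^K$ are again representation spheres.
\end{example}

\begin{example}
Let $T=S^1$, and let $\C_n$ be the representation of weight $n$. Take for $X$ the mapping cone of $S^{\C_1}\to S^{\C_p}$, $z\mapsto z^p$. Its fixed point set is contractible, and its reduced equivariant cohomology is a shift of $R/p$. So $\HT(X)$ is a relative first syzygy, but it does not inject into $\HT(X_0)$.

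For $K=\Z/p$, the quotient $X^K/X_0$ is equivalent to the suspension of $(T/K)_+$, and larger subgroups fix only $X_0$. Hence (G) holds for $j=1$. But $H^*_{T/K}(X^K)$ contains a copy of $\Z$ annihilated by the variable, so (S) fails for $K$. It is therefore not enough to impose (S) on $X$ itself.
\end{example}

\begin{example}
Again let $T=S^1$, and let $X$ be the smash product of $S^{\C_p}$ with a mod $p$ Moore space on which $T$ acts trivially. For $j=1$, condition (S) holds for all $K$, and $(W_0)$ is void. For $K=\Z/p$, however, the module $N_0(K)\cong\Z/p$ has dimension $0$, which violates Proposition~\ref{prop:explicit}(2). Indeed, in reduced cohomology the restriction to the fixed points is multiplication by $pt$ on $R/p$, hence zero. So the Cohen--Macaulay clause in Proposition~\ref{prop:explicit} does not follow from the other conditions.
\end{example}

\end{document}
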